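\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prpn}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\wt}{\widetilde}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\crk}{\mathtt{charrank}}
\newcommand{\ucrk}{\mathtt{ucharrank}}

\title{On the cohomology ring and characteristic rank of\\ Grassmannians of oriented $k$-planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the mod $2$ cohomology ring of the Grassmannian $\wt G_{n,k}$ of oriented $k$-planes in $\R^n$, for all $n$ and $k$, in terms of Borel's ring for the unoriented Grassmannian. A recursion in $n$ gives all the Betti numbers. It also leads to the degrees of all indecomposables when $k=4$, and when $k\geq5$ and $n=2^t-1,2^t$. As an application, we compute the characteristic rank of the oriented tautological bundle and the upper characteristic rank of $\wt G_{n,k}$ whenever $5\le k\le n/2$. This settles a conjecture of Matszangosz and Wendt: it is false for two infinite families and true otherwise.
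\end{abstract}

\section{Introduction}

Let $G_{n,k}$ be the Grassmann manifold of $k$-planes in $\R^n$, and let $\pi:\wt G_{n,k}\to G_{n,k}$ be its double cover by oriented planes. All cohomology will have $\Z_2$-coefficients. Borel \cite{Bor53} presented the ring $H_{n,k}:=H^*(G_{n,k})$ in terms of the Stiefel-Whitney classes $w_1,\dots,w_k$ of the tautological bundle. Put
\[
C_{n,k}:=H_{n,k}/(w_1),\qquad K_{n,k}:=\{a\in H_{n,k}\mid w_1a=0\}.
\]
The Gysin sequence of $\pi$ takes the form
\begin{equation}\label{gysin}
0\to C_{n,k}\xrightarrow{\pi^*}H^*(\wt G_{n,k})\xrightarrow{\pi_!}K_{n,k}\to0,
\end{equation}
where $\pi_!$ is the transfer. The subring $C_{n,k}$ is generated by the classes $\wt w_i=\pi^*w_i$ of the oriented tautological bundle $\wt\gamma_{n,k}$. Two problems remain: to understand $K_{n,k}$, and to recover the cup product from \eqref{gysin}.

For $k=2$ the ring was found by Korba\v s and Rusin \cite{KR16}. For $k=3$, Basu and Chakraborty \cite{BC20} found the degrees of all indecomposables and a partial list of relations. Their description was completed in \cite{CP24,JP,MW1}, except for one coefficient when $n=2^t-1$. For $k=4$ and $n=2^t$ the ring is given in \cite{CJP25} up to two unknown polynomials. Matszangosz and Wendt \cite{MW1} observed that for $k\geq4$ the group $\mathrm{Ext}^1_C(K,C)$ need not vanish, and asked for the class of \eqref{gysin} in it. We show that \eqref{gysin} always has a splitting which respects all products (cf. Theorem \ref{ring}).

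\begin{thma}
For all $0<k<n$ there is an isomorphism of graded rings
\[
H^*(\wt G_{n,k})\cong C_{n,k}\oplus K_{n,k},\qquad (c,a)\cdot(c',a')=(cc',\,ca'+c'a+aa'),
\]
where $aa'$ is the product in $H^*(G_{n,k})$.
\end{thma}

In particular, this fixes the unknown terms in \cite{JP} and \cite{CJP25} (cf. Corollary \ref{examples}). In the proof we orient the planes in each Schubert cell by the sign of a Wronskian. The use of Wronskians and osculating flags in Schubert calculus goes back to Eisenbud and Harris \cite{EH83}, and the real Wronski map was studied by Eremenko and Gabrielov \cite{EG02}.

To understand $K_{n,k}$ we compute the graded Jordan form of multiplication by $w_1$, through a recursion that replaces $n\in(2^{t-1},2^t]$ by $2^t-n$ (cf. Theorems \ref{blocks} and \ref{sequence}). It is modelled on the recursion of Himstedt and Symonds \cite{HS14} for exterior powers of a \emph{unipotent} Jordan block, from which we also borrow the idea of a Koszul complex on squares. Our block is nilpotent; its exterior square was decomposed by Korhonen \cite{Kor21}. One outcome is a formula for the Betti numbers of $\wt G_{n,k}$ (cf. Corollary \ref{betti}), which Ozawa \cite{Oza22} had expressed through ranks of matrices. Another is the following extension of \cite[Theorem A]{BC20} (cf. Theorems \ref{kfour} and \ref{higher}). Let us call an indecomposable \emph{anomalous} if it is needed in addition to $\wt w_2,\dots,\wt w_k$.

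\begin{thmb}
Let $n\geq 2k$.\\
\textup{(a)} Let $k=4$. Put $n_1=n$ and, as long as $n_l\geq4$, let $q_l$ be the least power of $2$ with $q_l\geq n_l$ and put $n_{l+1}=q_l-n_l$. There is one anomalous indecomposable of degree $2(n-n_l)+q_l-4$ for each $l$ with $n_l\geq4$ and $n_l\notin\{9,17,33,\dots\}$, and there are no others.\\
\textup{(b)} If $n=2^t$ and $k$ is odd, there is exactly one anomalous indecomposable, of degree $2^t-1$.\\
\textup{(c)} Let $k\geq5$ and $m=\lceil k/2\rceil$. If $n=2^t-1$, or if $n=2^t$ and $k$ is even, there are exactly two. One has degree $2^t-1$. The other has degree $m(2^{t-1}-m)$ for even $m$, and $m(2^{t-1}-m)+2^{t-1}-1$ for odd $m$.\\
\textup{(d)} For fixed $k\geq3$, the number of indecomposables is bounded in $n$ if and only if $k$ is odd.
\end{thmb}

For the remaining pairs with $k\ge5$ we do not obtain a closed list of all the degrees, but we do find the lowest one. Recall that $\crk(\xi)$, for a bundle $\xi$ over $X$, is the largest $p\le\dim X$ such that the Stiefel-Whitney classes of $\xi$ generate $H^*(X)$ through degree $p$. Its maximum over all $\xi$ is $\ucrk(X)$. The value of $\crk(\wt\gamma_{n,k})$ is known for $k\leq4$ \cite{KR16,PPR17,PR19}. For $k\geq5$ the lower bound $n-k+2$ was proved in \cite{BC20}. Matszangosz and Wendt \cite{MW1} conjectured formula \eqref{conj} below for $t\geq5$. In \cite{MW2} they proved that it is an upper bound, and that it is exact for $(n,k)=(2^t-1,5),(2^t,5),(2^t,6)$. The full answer is as follows (cf. Theorem \ref{crk} and Corollary \ref{ucrk}).

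\begin{thmc}
Let $k\geq5$, $n\geq2k$ and $2^{t-1}<n\leq2^t$. Then
\begin{equation}\label{conj}
\crk(\wt\gamma_{n,k})=\min\{2^t-2,\ k(n-2^{t-1})+2^{t-1}-2\},
\end{equation}
with exactly the following exceptions:\\
\textup{(i)} for $t\geq5$, $n=2^{t-1}+2$ and $k\in\{2^{t-2},2^{t-2}+1\}$ the value is $2^t-3$;\\
\textup{(ii)} for $(n,k)=(10,5),(11,5),(12,6)$ the values are $10,13,13$.\\
In every case $\ucrk(\wt G_{n,k})=\crk(\wt\gamma_{n,k})$.
\end{thmc}

The pairs in (ii) lie outside the range of the conjecture. Those in (i), beginning with $\wt G_{18,8}$, are counterexamples to it.

\section{Cohomology of the two Grassmannians}

\subsection{Preliminaries}

Let $R_k=\Z_2[w_1,\dots,w_k]$. Let $\bar w_m$ be the degree $m$ part of $(1+w_1+\dots+w_k)^{-1}$, and let $g_m$ be its reduction modulo $w_1$. By \cite{Bor53}, $H_{n,k}$ is the quotient of $R_k$ by the regular sequence $\bar w_{n-k+1},\dots,\bar w_n$. Hence
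\[
C_{n,k}=\Z_2[w_2,\dots,w_k]/(g_{n-k+1},\dots,g_n).
\]
We allow $k=0$ and $k=n$, when $H_{n,k}=C_{n,k}=K_{n,k}=\Z_2$. For $k>n$ all three are zero. Write $N=k(n-k)$. Poincar\'e duality identifies the $R_k$-module $K_{n,k}$ with the dual of $C_{n,k}$, degree $p$ being paired with degree $N-p$.\medskip

(i) {\bf (Schubert classes)} Let $\Lambda_n=\Z_2[x_0,\dots,x_{n-1}]/(x_0^2,\dots,x_{n-1}^2)$, with $x_m=0$ for $m\geq n$. We give $x_m$ \emph{degree} $m$ and \emph{weight} $1$, and write $\Lambda^k_n$ for the part of weight $k$. Sending the Schubert class of a partition $\lambda$ to $x_{\lambda_k}x_{\lambda_{k-1}+1}\cdots x_{\lambda_1+k-1}$ identifies $H_{n,k}$ with $\Lambda_n^k$ and raises degrees by $\binom k2$. Pieri's formula says that, for an indeterminate $\tau$,
\begin{equation}\label{pieri}
\textstyle\sum_l w_l\tau^l\ \text{ acts on $\Lambda^k_n[\tau]$ through the ring map }\ x_m\mapsto x_m+\tau x_{m+1}.
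\end{equation}
In particular $w_1$ acts as the derivation $e$ with $ex_m=x_{m+1}$. If $h$ is a power of $2$, then $e^h$ is again a derivation, with $e^hx_m=x_{m+h}$. Thus $w_1^{2h}=0$ when $n\leq 2h$.\medskip

(ii) {\bf (blocks)} Fix a power $h$ of $2$ and let $\Gamma=\Z_2[e]/(e^{2h})$ with $\deg e=1$. Every finite dimensional graded $\Gamma$-module is a direct sum of \emph{blocks} $[a,b]$, unique up to order. Here $[a,b]$ is the cyclic module with one basis element in each degree from $a$ to $b$. The blocks of length $2h$ are free, and also injective.

Put $d=e^h$ and $\cH(M)=\ker d/\operatorname{im}d$. For a block of length $\ell$ this has dimension $\min\{\ell,2h-\ell\}$. So $M$ is free if and only if $\cH(M)=0$.

If $M$ has no free summand, let $\Omega^{-1}M$ be the cokernel of its embedding in an injective hull. Then
\begin{equation}\label{omega}
\Omega^{-1}[a,b]=[b+1-2h,\,a-1],\qquad \Omega^{-2}[a,b]=[a-2h,\,b-2h].
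\end{equation}

\begin{defn}\label{adm}
For $n\geq2$ let $h$ be the power of $2$ with $h<n\leq2h$, and put
\[
s=n-h,\qquad r=2h-n.
\]
A pair $(i,j)$ is \emph{admissible} for $(n,k)$ if $2i+j=k$, $0\leq i\leq s$ and $0\leq j\leq r$. It is called \emph{even} or \emph{odd} according to the parity of $i+j$. For such a pair we write $i'=s-i$, $j'=r-j$ and
\[
\theta=ii'+ij'+ji'=(i+j)(i'+j')-jj'.
\]
\end{defn}

This notation is kept throughout. Note that $2i'+j'=n-k$ and $i+j+i'+j'=h$.

\subsection{The space $G_{n,k}$ and multiplication by $w_1$}

\begin{thm}\label{blocks}
Let $n\geq2$. As a $\Gamma$-module, $H_{n,k}$ is the direct sum of a free module and of modules $M_{ij}$ indexed by the admissible pairs. The module $M_{ij}$ has one block for each partition $\mu$ in an $i\times i'$ rectangle and each block $[a,b]$ of $H_{r,j}$. With $c=\theta+2|\mu|$, this block is
\[
[c+a,\ c+b]\quad\text{if $(i,j)$ is even},\qquad [c+b+1-h,\ c+a-1+h]\quad\text{if $(i,j)$ is odd}.
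\]
\end{thm}

\begin{proof}
Let $S=\Z_2[x_0,\dots,x_{2h-1}]/(x_0^2,\dots,x_{h-1}^2)$, with the derivation $ex_m=x_{m+1}$, where $x_{2h}=0$. Let $S^+$ be the part of positive weight. The complex $(S,d)$ is the tensor product over $m<h$ of the complexes $\Z_2[x_m,x_{m+h}]/(x_m^2)$, in which $d(x_mx_{m+h}^l)=x_{m+h}^{l+1}$. Each factor has homology spanned by $1$. Therefore $\cH(S^+)=0$.

The sequence $x_h^2,\dots,x_{n-1}^2,x_n,\dots,x_{2h-1}$ is regular in $S$, with quotient $\Lambda_n$. So $\Lambda_n$ is resolved by the Koszul complex
\[
P=S\otimes Q,\qquad Q=\Lambda(\xi_h,\dots,\xi_{n-1},\eta_n,\dots,\eta_{2h-1}),\qquad \partial\xi_m=x_m^2,\quad\partial\eta_m=x_m.
\]
Give $\xi_m$ and $\eta_m$ the degree and weight of their boundaries. Extend $e$ to a derivation of $P$ by $e\xi_m=0$ and $e\eta_m=\eta_{m+1}$, where $\eta_{2h}=0$. It commutes with $\partial$.

Put $F=S^+\otimes Q$. Then $P=Q\oplus F$ as $\Gamma$-modules, $\partial P\subset F$, and $\cH(F)=0$ by the K\"unneth formula. Let $P_p=Q_p\oplus F_p$ be the part of weight $k$ and homological degree $p$. It is finite dimensional, it vanishes for large $p$, and $F_p$ is free. Since $d=0$ on $Q$, the blocks of $Q_p$ have length at most $h$.

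Let $L_p=P_p/\partial P_{p+1}$, so that $L_0=\Lambda^k_n$. By exactness, $\partial$ embeds $L_{p+1}$ in $F_p$, and
\begin{equation}\label{step}
L_p=Q_p\oplus F_p/L_{p+1}.
\end{equation}
Given a direct sum decomposition of $L_{p+1}$, the injective module $F_p$ is the sum of injective hulls of the summands and a free module. Descending induction on $p$ now gives
\begin{equation}\label{decomp}
\Lambda^k_n\cong(\text{free})\oplus\bigoplus_p\Omega^{-p}Q_p.
\end{equation}

The module $Q_p$ vanishes unless $p=i+j$ for a (unique) admissible pair. In that case it is spanned by the products of $i$ of the $\xi$'s and $j$ of the $\eta$'s, and we take $M_{ij}$ to be the summand $\Omega^{-p}Q_p$. For each $\mu$, the module $Q_p$ has one summand $H_{r,j}$, with degrees raised by $2hi+i(i-1)+2|\mu|+jn+\binom j2$. Finally,
\begin{equation}\label{shift}
2hi+i(i-1)+jn+\tbinom j2-\tbinom k2-(i+j)h=ih+js-i^2-2ij=\theta,
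\end{equation}
so the theorem follows from \eqref{omega}.
\end{proof}

\begin{lmm}\label{parity}
Every block of odd length in $H_{n,k}$ begins in an even degree. Consequently, if $a,b\in K_{n,k}$ and $b$ has odd degree, then $ab=0$.
\end{lmm}

\begin{proof}
The first claim is clear for $n\leq2$. Let $n\geq3$, so that $h$ is even. A block of odd length arises in Theorem \ref{blocks} from a block $[a,b]$ of odd length in $H_{r,j}$. By induction $a$ and $b$ are even. By Poincar\'e duality $[jj'-b,jj'-a]$ is also a block of $H_{r,j}$, so $jj'$ is even. Hence $\theta\equiv i+j\pmod 2$, and the new block begins in an even degree.

In particular there is no block of length one in an odd degree. So an element of $K_{n,k}$ of odd degree is divisible by $w_1$, and it annihilates $K_{n,k}$.
\end{proof}

We next take the other Stiefel-Whitney classes into account. Let $D_{s,i}$ be $H_{s,i}$ with all degrees doubled. For an $R_j$-module $M$, we let $w_l\in R_k$ act on $D_{s,i}\otimes M$ as $\sum_{2p+q=l}w_p\otimes w_q$. The symbol $\Sigma^c$ raises degrees by $c$.

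\begin{thm}\label{sequence}
For $n\geq2$ there is an exact sequence of graded $R_k$-modules
\[
0\to\bigoplus_{(i,j)\ \mathrm{odd}}\Sigma^{\theta+h-1}D_{s,i}\otimes C_{r,j}\to K_{n,k}/(w_1^{2h-1})\to\bigoplus_{(i,j)\ \mathrm{even}}\Sigma^{\theta}D_{s,i}\otimes K_{r,j}\to0,
\]
the sums being taken over admissible pairs.
\end{thm}

\begin{proof}
By the K\"unneth formula, $\cH(\Lambda_n)$ is the exterior algebra on the classes $y_m=[x_mx_{m+h}]$ for $0\leq m<s$ and $[x_m]$ for $s\leq m<h$. Let $E_{ij}$ be the span of the products of $i$ classes of the first kind and $j$ of the second. We have $[x_h]=0$ and $x_{m+1}x_{m+h}+x_mx_{m+h+1}=d(x_mx_{m+1})$. So the ring map in \eqref{pieri} induces
\[
y_m\mapsto y_m+\tau^2y_{m+1}\quad(y_s=0),\qquad [x_m]\mapsto[x_m]+\tau[x_{m+1}].
\]
Together with \eqref{shift}, this shows that $\cH(H_{n,k})=\bigoplus E_{ij}$ as $R_k$-modules, with $E_{ij}\cong\Sigma^\theta D_{s,i}\otimes H_{r,j}$.

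We claim that $E_{ij}=\cH(M_{ij})$. The derivation $\partial+d$ of $P$ kills $x_mx_{m+h}+\xi_{m+h}$ for $m<s$, and it kills $x_m+\eta_{m+h}$ for $s\leq m<h$. Given a basis monomial of $E_{ij}$, form the corresponding product $u=\sum u_p$ of these elements, where $u_p\in P_p$. Then $u_0$ represents the monomial and $du_p=\partial u_{p+1}$. Moreover $u_p\in F_p$ for $p<i+j$, while $u_{i+j}\in Q_{i+j}$. For $p<i+j$, the connecting isomorphism $\cH(F_p/L_{p+1})\to\cH(L_{p+1})$ thus takes $[u_p]$ to $[u_{p+1}]$. These isomorphisms respect the decompositions used to pass from \eqref{step} to \eqref{decomp}. Hence $E_{ij}\subset\cH(M_{ij})$, and equality holds because both families decompose $\cH(H_{n,k})$.

Now write $\cH=\cH(H_{n,k})$ and consider the $R_k$-linear maps
\[
\cH/e\cH\xrightarrow{\ \alpha\ }K_{n,k}/(w_1^{2h-1})\xrightarrow{\ \beta\ }\ker(e|_\cH),\qquad \alpha[v]=e^{h-1}v,\quad\beta(v)=[v].
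\]
They can be computed block by block. A free block contributes nothing to any of the three terms. For odd $(i,j)$ the blocks of $M_{ij}$ have lengths between $h$ and $2h-1$, and on such a block $\alpha$ is bijective. For even $(i,j)$ they have lengths at most $h$, and on such a block $\beta$ is bijective. We obtain the exact sequence by restricting $\alpha$ to the odd $E_{ij}/eE_{ij}$ and following $\beta$ by the projection to the even $E_{ij}$.
\end{proof}

\subsection{The space $\wt G_{n,k}$ and its positive cells}

Let $0<k<n$. We abbreviate the two Grassmannians to $G$ and $\wt G$, and write $\int$ for evaluation on the mod $2$ fundamental class. Identify $\R^n$ with the space of real polynomials in $X$ of degree less than $n$. An oriented plane $V$ with positive basis $f_1,\dots,f_k$ has the Wronskian $W_V=\det(f_l^{(m-1)})$. This polynomial is defined up to a positive factor, and it changes sign with the orientation. A basis with distinct degrees shows that $\deg W_V\leq N$.

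Fix $x\in\R$, and choose a basis of $V$ with distinct orders of vanishing $m_1<\dots<m_k$ at $x$. The lowest term of $W_V$ at $x$ is given by the Vandermonde determinant of the $m_l$. So $W_V$ vanishes at $x$ to order exactly $\sum_l(m_l-l+1)$. This number is also the codimension of the Schubert cell containing $V$, for the flag defined by order of vanishing at $x$. Thus
\[
Z_p(x)=\{V\in G\mid (X-x)^p\text{ divides }W_V\}
\]
is the $(N-p)$-skeleton of a Schubert cell structure on $G$. Put
\[
\wt Z_p(x)=\pi^{-1}Z_p(x),\qquad U_p^\pm(x)=\{V\in\wt G\mid \pm W_V^{(p)}(x)>0\}.
\]
An open cell of codimension $p$ has two lifts to $\wt G$. Its \emph{positive} lift lies in the open set $U_p^+(x)$, and the other lies in $U^-_p(x)$.

The mod $2$ cellular differential of $G$ is zero. So a class $a\in H^p(G)$ is Poincar\'e dual to a unique cellular chain $z_a$. Let $z_a^+$ be the sum of the positive lifts of its cells. The connecting map of the transfer sequence of cellular chains
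\[
0\to C_*(G)\to C_*(\wt G)\to C_*(G)\to0
\]
is the cap product with $w_1$. Hence the boundary of $z_a^+$ is the transfer of $z_{w_1a}$, and $z_a^+$ is a cycle when $a\in K_{n,k}$.

\begin{defn}
For $a\in K_{n,k}$, let $\sigma(a)\in H^*(\wt G)$ be the Poincar\'e dual of $z_a^+$.
\end{defn}

The map $\sigma$ is additive and $\pi_!\sigma(a)=a$. It does not depend on $x$. Indeed, the substitution $f(X)\mapsto f(X+y)$ induces diffeomorphisms of $G$ and $\wt G$ isotopic to the identity, and it carries the positive cells at $x+y$ to those at $x$.

\begin{prpn}\label{triple}
For $a_1,a_2,a_3\in K_{n,k}$ and $c\in H_{n,k}$ we have
\begin{gather*}
\int_{\wt G}\sigma(a_1)\,\pi^*c=\int_Ga_1c,\qquad \int_{\wt G}\sigma(a_1)\sigma(a_2)\,\pi^*c=\int_Ga_1a_2c,\\
\int_{\wt G}\sigma(a_1)\sigma(a_2)\sigma(a_3)=\int_Ga_1a_2a_3.
\end{gather*}
\end{prpn}

\begin{proof}
The first identity is the projection formula. For the others we use cohomology with supports, so that no transversality is needed.

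Let $a\in H^p(G)$, $Z=Z_p(x)$ and $U^\pm=U^\pm_p(x)$. Under the duality $H_{N-p}(Z)\cong H^p(G,G-Z)$, the cycle $z_a$ defines a lift $\hat a$ of $a$. If $a\in K_{n,k}$, then $z_a^+$ likewise defines a lift $\hat a^+\in H^p(\wt G,\wt G-\wt Z)$ of $\sigma(a)$. Now $\wt Z\cap U^\pm$ is a closed submanifold of $U^\pm$ of codimension $p$, whose components are open cells. By the Thom isomorphism, $H^p(U^\pm,U^\pm-\wt Z)$ has one summand $\Z_2$ for each of these cells. Restriction to this group reads off the coefficients of these cells in a cycle. Therefore
\begin{equation}\label{local}
\hat a^+|_{U^+}=(\pi^*\hat a)|_{U^+},\qquad \hat a^+|_{U^-}=0.
\end{equation}

To treat both identities together, write $a_3=c$ in the second. We may assume that $a_l$ is homogeneous of degree $p_l$ with $p_1+p_2+p_3=N$. Choose real numbers $x_1<x_2<x_3$, and lift the $l$-th factor using the point $x_l$. The product of the three lifts is supported on $\pi^{-1}Y$, where $Y=\bigcap_lZ_{p_l}(x_l)$. Since $\deg W_V\leq N$, every $V\in\pi^{-1}Y$ satisfies
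\[
W_V=\lambda\,(X-x_1)^{p_1}(X-x_2)^{p_2}(X-x_3)^{p_3},\qquad\lambda\neq0.
\]
The sign $\epsilon$ of $\lambda$ splits $\pi^{-1}Y$ into disjoint compact sets $Y^+$ and $Y^-$. On $Y^\epsilon$ the signs of $W_V^{(p_l)}(x_l)$, for $l=1,2,3$, are the constants
\begin{equation}\label{signs}
\epsilon(-1)^{p_2+p_3},\qquad\epsilon(-1)^{p_3},\qquad\epsilon.
\end{equation}

By excision, the integral over $\wt G$ is the sum of two contributions, computed in arbitrarily small neighbourhoods of $Y^+$ and $Y^-$. The map $\pi$ takes each such neighbourhood homeomorphically onto a neighbourhood of $Y$. By \eqref{local}, the contribution of $Y^\epsilon$ is $\int_Ga_1a_2a_3$ if the signs \eqref{signs} are positive at all factors of the form $\sigma(a_l)$, and it is zero otherwise.

Consider the second identity. If $p_2$ is even, exactly one $\epsilon$ contributes, as required. If $p_2$ is odd, neither contributes, and $a_1a_2=0$ by Lemma \ref{parity}. In the third identity exactly one $\epsilon$ contributes if $p_2$ and $p_3$ are even. Otherwise neither does, and $a_1a_2a_3=0$ by the same lemma.
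\end{proof}

\section{Main Results \& Applications}

\subsection{Ring Structure and Indecomposables}

\begin{thm}\label{ring}
Let $0<k<n$. Then $H^*(\wt G_{n,k})=\pi^*C_{n,k}\oplus\sigma(K_{n,k})$, and
\[
\pi^*(c)\,\sigma(a)=\sigma(ca),\qquad\sigma(a)\,\sigma(b)=\sigma(ab)
\]
for all $a,b\in K_{n,k}$ and $c\in H_{n,k}$. If $n\geq2k$ and $a_1,\dots,a_m$ are minimal homogeneous generators of the ideal $K_{n,k}$, then $\wt w_2,\dots,\wt w_k,\sigma(a_1),\dots,\sigma(a_m)$ are minimal generators of the ring $H^*(\wt G_{n,k})$.
\end{thm}

\begin{proof}
The direct sum comes from \eqref{gysin} and $\pi_!\sigma=\mathrm{id}$. By Poincar\'e duality, a class is therefore determined by its pairings with the classes $\pi^*u$, $u\in H_{n,k}$, and $\sigma(u)$, $u\in K_{n,k}$. By Proposition \ref{triple}, both $\pi^*(c)\sigma(a)$ and $\sigma(ca)$ pair with either kind of class to give $\int_Gcau$. Likewise both $\sigma(a)\sigma(b)$ and $\sigma(ab)$ give $\int_Gabu$. This proves the product formulas.

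Let $C^+$ be the part of $C_{n,k}$ of positive degree. As $K=K_{n,k}$ lies in positive degrees, $K^2\subset C^+K$. So the space of indecomposables is $C^+/(C^+)^2\oplus K/C^+K$. When $n\geq 2k$ the relations of $C_{n,k}$ have degree greater than $k$, and the first summand has basis $\wt w_2,\dots,\wt w_k$.
\end{proof}

\begin{cor}\label{betti}
For $0<k<n$ the Poincar\'e polynomial of $\wt G_{n,k}$ is $c_{n,k}(z)+z^Nc_{n,k}(z^{-1})$. Here $c_{0,0}=c_{1,0}=c_{1,1}=1$ and, for $n\geq2$,
\[
c_{n,k}=\sum_{\mathrm{even}}z^\theta\binom si_{\!z^2}c_{r,j}+\frac{1-z}{1-z^{2h}}\left(\binom nk_{\!z}-\sum_{\mathrm{even}}z^\theta\binom si_{\!z^2}\binom rj_{\!z}+\sum_{\mathrm{odd}}z^{\theta+h}\binom si_{\!z^2}\binom rj_{\!z}\right).
\]
The binomial coefficients are Gaussian, and the sums run over admissible pairs.
\end{cor}

\begin{proof}
Let $c_{n,k}$ be the Poincar\'e polynomial of $C_{n,k}$. The first claim follows from \eqref{gysin} and duality. Define $\phi[a,b]=z^{b+1}-z^{a+2h}$ and extend $\phi$ additively. Since $\phi[a,b]=(1-z^{2h})z^a-(1-z)(z^a+\dots+z^b)$, we have
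\[
\phi(H_{n,k})=(1-z^{2h})c_{n,k}-(1-z)\tbinom nk_z,
\]
and the same formula holds with $(r,j)$ in place of $(n,k)$. In Theorem \ref{blocks}, a free block contributes $0$ to $\phi(H_{n,k})$. A block of an even $M_{ij}$ contributes $z^c\phi[a,b]$, and a block of an odd $M_{ij}$ contributes $z^{c+h}(1-z)(z^a+\dots+z^b)$. Adding these gives the recursion.
\end{proof}

We turn to Theorem B. By Theorem \ref{ring} it is a statement about the minimal generators of $K_{n,k}$. Let $\nu(M)$ denote the minimal number of generators of a module $M$. The next proof uses the description of $K_{n,k}$ as Koszul homology from \cite{MW1}.

\begin{lmm}\label{plusone}
For $n\geq4$ we have $\nu(K_{n,4})\leq\nu(K_{r,4})+1$. If $s=1$, then $K_{n,4}$ is cyclic.
\end{lmm}

\begin{proof}
Let $R=\Z_2[w_2,w_3,w_4]$ and $A=R[x]/(x^4+w_2x^2+w_3x+w_4)$. Let $\rho:A\to R$ be the coefficient of $x^3$ in the basis $1,x,x^2,x^3$. The bilinear form $\rho(uv)$ on $A$ is unimodular. We have $\rho(x^m)=g_{m-3}$, since both sides obey the same recursion with the same initial values. The $R$-span of $1,x,x^2$ is closed under squaring, so
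\begin{equation}\label{vanish}
g_{2^l-3}=\rho(x^{2^l})=0\quad\text{for all }l.
\end{equation}

For $u\in A$ let $\iota_u$ be contraction with $\rho(u\,\cdot)$ on the exterior algebra $\Lambda_RA$. For $u=x^m$ this is the Koszul complex of $g_{m-3},\dots,g_m$. If $m\geq4$ it computes $\mathrm{Tor}^{R_4}(H_{m,4},R_4/(w_1))$, and if $m\leq3$ it is exact because $g_0=1$. In both cases
\[
H_1(\iota_{x^m})\cong K_{m,4},\qquad H_p(\iota_{x^m})=0\quad(p\geq2).
\]

Let $(u,v)$ be $(x^n,x^r)$ or $(x^r,x^n)$. By \eqref{vanish} we have $\rho(uv)=0$, so the operator $\iota_u+v\wedge$ has square zero. Let $O(u,v)$ be the odd part of its homology. We claim that $y_1+y_3\mapsto[y_1]$, for $y_p\in\Lambda^pA$, gives an isomorphism
\[
O(u,v)\cong H_1(\iota_u)/R[v].
\]
If $\iota_uy_1=0$, then $v\wedge y_1$ is an $\iota_u$-cycle, so $v\wedge y_1=\iota_uy_3$ for some $y_3$. Then $\iota_u(v\wedge y_3)=0$, which forces $v\wedge y_3=0$. Thus $y_1+y_3$ is a cycle and the map is onto. If a cycle $y_1+y_3$ maps to zero, we can subtract a boundary to make $y_1=0$. Then $\iota_uy_3=0$, so $y_3=\iota_uy_4$ is a boundary. The claim follows.

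The form $\rho(uv)$ and the wedge pairing into $\Lambda^4A\cong R$ define star isomorphisms $\Lambda^pA\cong\Lambda^{4-p}A$. They interchange $\iota_y$ and $y\wedge$ for every $y\in A$. Hence $O(u,v)\cong O(v,u)$. So the quotient of $K_{n,4}$ by one element is isomorphic to a quotient of $K_{r,4}$, which gives the inequality.

If $n=h+1$, then \eqref{vanish} gives $g_{h+1}=w_2g_{h-1}+w_3g_{h-2}$. So $C_{n,4}=R/(g_{h-2},g_{h-1},g_h)$ is a finite dimensional complete intersection, and its dual $K_{n,4}$ is cyclic.
\end{proof}

\begin{thm}\label{kfour}
Let $n\geq4$. The degrees of the minimal generators of $K_{n,4}$ are those of $K_{r,4}$ increased by $2(n-r)$, together with one further degree $2h-4$ unless $n\in\{9,17,33,\dots\}$.
\end{thm}

\begin{proof}
The pair $(0,4)$ is even with $\theta=4s=2(n-r)$, and it is admissible exactly when $K_{r,4}\neq0$. The pair $(2,0)$ is even with $\theta=2h-4$, and it is admissible exactly when $s\geq2$.

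If $s\geq2$, Theorem \ref{sequence} gives a surjection
\[
K_{n,4}\to\Sigma^{4s}K_{r,4}\oplus\Sigma^{2h-4}D_{s,2}.
\]
The target needs $\nu(K_{r,4})+1$ generators. By Lemma \ref{plusone}, the surjection is therefore bijective on the spaces of minimal generators.

If $s=1$ and $n\geq9$, the cyclic module $K_{n,4}$ maps onto $\Sigma^{4s}K_{r,4}\neq0$, so both have one generator, in the same degree. If $n=5$, then $K_{3,4}=0$, and $K_{5,4}$ is spanned by the top class of $\R P^4$, in degree $4=2h-4$.
\end{proof}

Theorem B(a) follows by iteration. For example, the anomalous indecomposables of $\wt G_{21,4}$ lie in degrees $28$, $32$ and $36$.

\begin{thm}\label{higher}
Parts \textup{(b)}, \textup{(c)} and \textup{(d)} of Theorem B hold.
\end{thm}

\begin{proof}
(b) There is no admissible pair. So $H_{n,k}$ is free over $\Gamma$, and $K_{n,k}=(w_1^{2h-1})\neq0$.\smallskip

(c) Here $r\leq1$, and there is a single admissible pair. It has $i+j=m$, $H_{r,j}=\Z_2$ and $\theta=m(h-m)$. By Theorem \ref{sequence}, $K_{n,k}/(w_1^{2h-1})$ is cyclic, generated in degree $\theta$ for even $m$ and in degree $\theta+h-1$ for odd $m$. Since $h\geq8$ and $3\leq m\leq h/2$, this degree is at least $2h$. The highest non-zero power of $w_1$ lies in $K_{n,k}$ and has degree less than $2h$, so it must be $w_1^{2h-1}$. It has the lowest degree in $K_{n,k}$, and is therefore the other minimal generator.\smallskip

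(d) Let $k\geq4$ be even. Given $r\geq k$, choose $h\geq r+2$ and put $n=2h-r$. The pairs $(0,k)$ and $(2,k-4)$ are admissible and even. So $\nu(K_{n,k})\geq\nu(K_{r,k})+1$ by Theorem \ref{sequence}, and these numbers are unbounded.

For odd $k$ we use induction, starting from the cyclic modules $K_{n,1}$. The action of $R_k$ on $D_{s,i}\otimes M$ factors through a map $R_k\to R_i\otimes R_j$. This map is finite, because the coefficients of monic factors of a monic polynomial are integral over the coefficients of that polynomial. Hence $\nu(D_{s,i}\otimes M)\leq\gamma_k\,\nu(M)$ for a constant $\gamma_k$ depending only on $k$. Each $C_{r,j}$ is cyclic, and in an even pair $j$ is odd and smaller than $k$. Theorem \ref{sequence} now bounds $\nu(K_{n,k})$ independently of $n$.
\end{proof}

\begin{cor}\label{examples}
\textup{(a)} If $k<2^t$ is odd, then $H^*(\wt G_{2^t,k})\cong C_{2^t,k}[y]/(y^2)$ with $\deg y=2^t-1$.\\
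\textup{(b)} If $t\geq3$ and $(n,k)=(2^t-1,3)$ or $(2^t,4)$, then
\[
H^*(\wt G_{n,k})\cong C_{n,k}[y]/(y^2+g_{2^{t-1}-2}^2\,y),\qquad\deg y=2^t-4.
\]
\end{cor}

\begin{proof}
If $K_{n,k}$ is generated by one element $a$, it is free over $C_{n,k}$, as the two have equal dimension. Theorem \ref{ring} then gives the ring $C_{n,k}[y]/(y^2+\bar ay)$, where $y=\sigma(a)$ and $\bar a$ is $a$ modulo $w_1$.

In (a), $H_{n,k}$ is free over $\Gamma$ and we take $a=w_1^{2^t-1}$. In (b), $K_{n,k}$ has one generator, of degree $2^t-4$, by \cite[Theorem A(b)]{BC20} and Theorem \ref{kfour}. By \eqref{vanish} and its reduction modulo $w_4$, the polynomial $\bar w_{2^t-3}$ is divisible by $w_1$. As it is the relation of lowest degree in $H_{n,k}$, we may take $a=\bar w_{2^t-3}/w_1$. Differentiating $(1+w_1+\dots+w_k)^{-1}$ with respect to $w_1$ gives $\bar a=g_{2^{t-1}-2}^2$.
\end{proof}

\subsection{Characteristic Rank and Upper Characteristic Rank}

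For $0\leq k\leq n$ let $\kappa(n,k)$ be the lowest degree in which $K_{n,k}\neq0$. By \eqref{gysin}, $\crk(\wt\gamma_{n,k})=\kappa(n,k)-1$ for $0<k<n$. Taking orthogonal complements gives $\kappa(n,k)=\kappa(n,n-k)$. Borel's relations begin in degree $n-k+1$, so
\begin{equation}\label{easy}
\kappa(n,k)\geq n-k\quad\text{for }k\geq1.
\end{equation}
Since $w_1^{2h}=0$ we have $\kappa(n,k)\leq2h-1$. Theorem \ref{sequence} therefore shows that $\kappa(n,k)$ is the minimum of $2h-1$ and the numbers
\begin{equation}\label{terms}
T=\begin{cases}\theta+\kappa(r,j)&\text{if $(i,j)$ is even},\\ \theta+h-1&\text{if $(i,j)$ is odd},\end{cases}
\end{equation}
taken over all admissible pairs. Clearly $\kappa(n,1)=n-1$. We shall also use the following values for $n\geq2k$, from \cite{KR16}, \cite{PPR17} and \cite[Theorem 6.6]{PR19} respectively:
\begin{equation}\label{small}
\begin{aligned}
\kappa(n,2)&=2\lceil n/2\rceil-2,\\
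\kappa(n,3)&=\min\{2h-4,\,3n-2h-1\}\quad(n\neq2h),\\
\kappa(n,4)&=\min\{2h-4,\,4n-3h-4\}.
\end{aligned}
\end{equation}

\begin{thm}\label{crk}
Let $k\geq5$, $n\geq2k$ and $B=\min\{2h-1,\,ks+h-1\}$. Then $\kappa(n,k)=B$, except that
\begin{gather*}
\kappa(h+2,\tfrac h2)=\kappa(h+2,\tfrac h2+1)=2h-2\quad(h\geq16),\\
\kappa(10,5)=11,\qquad\kappa(11,5)=\kappa(12,6)=14.
\end{gather*}
\end{thm}

\begin{proof}
Put $k'=n-k\geq k$. As $h\geq8$ is even, $i+j$ and $i'+j'$ have the same parity. We argue by induction on $n$. The induction hypothesis and \eqref{small} give the following.\medskip

\noindent{\bf Observation.} Let $h\geq16$, $2h/3<r<h$ and $m=\min\{j,j'\}$. If $m=3$ or $4$, then $\kappa(r,j)=h-4$. If $m\geq5$, then $\kappa(r,j)=h-1$, except that it is $14$ for $(r,m)=(11,5),(12,6)$.\medskip

We now go through the numbers \eqref{terms}. Case 1 will show that $\kappa(n,k)\leq B$. In every case we shall find $T\geq B$, apart from the terms that produce the stated exceptions.\medskip

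\noindent{\bf Case 1: $i=0$.} Here $j=k$ and $\theta=ks$. If $k$ is odd, then $T=ks+h-1$.

Let $k$ be even. If $ks\geq2h$ then $T>B$, so suppose $ks\leq2h-2$. Then $s<h/3$, whence $r>2h/3$, and $12\leq n<4h/3$ gives $h\geq16$. We claim that $k+s\leq h/2+3$. For $s\leq3$ this holds because $k$ is even and $2k\leq h+3$. For $s\geq4$ it follows from $4(k+s)\leq ks+16\leq2h+14$. Thus $j'=h-s-k\geq5$. By the Observation $T=ks+h-1$, except possibly when $h=16$ and $s\geq4$, and then $T\geq24+14>B$.

If $ks<h$, then $k+s\leq h$, so $(0,k)$ is admissible and its term equals $B$. If $ks\geq h$, then $B=2h-1$. In both cases $\kappa(n,k)\leq B$.\medskip

\noindent{\bf Case 2: $i'=0$.} Here $j'=k'$, $j=k-2s$ and $\theta=k's$. If $k'$ is odd then $T=k's+h-1\geq B$, and if $s\geq4$ then $\theta\geq2n>B$. So let $k'$ be even and $s\leq3$. From $6\leq k'\leq h-s$ and $n\geq11$ we get $h\geq16$ and $r\geq h-3$. Also $j=h-s-k'$ has the parity of $s$. There are three possibilities.
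\begin{itemize}
\item If $j\geq5$, then $T=k's+h-1\geq B$.
\item If $(s,j)=(1,3),(2,4)$ or $(3,3)$, then $T=k's+h-4\geq B$, since $s(k'-k)=s(h-3s-2j)\geq3$.
\item If $(s,j)=(2,2)$ or $(3,1)$, then $k'=h-4$, and \eqref{easy} gives $T\geq3(h-4)>B$.
\end{itemize}

\noindent{\bf Case 3: $i=i'=1$.} This pair occurs exactly when $n=h+2$. It has $\theta=h-1$ and $j=k-2\le j'$.

If $k\geq6$, then $h\geq16$ and $T=2h-2$; for odd $k$ this uses the Observation. We have $2h-2<B$ exactly when $2k\geq h$, that is, when $k=h/2$ or $h/2+1$. This gives the two exceptional families.

If $k=5$ and $h\geq16$, then $T=2h-5\geq h+9\geq B$. If $k=5$ and $h=8$, then $n=10$ and $T=7+\kappa(6,3)=11$.\medskip

In the remaining cases $i,i'\geq1$ and $i+i'\geq3$. Note that $i=1$ implies $j\geq3$, and $i'=1$ implies $j'\geq3$.\medskip

\noindent{\bf Case 4: the pair is odd.} Then
\[
T-(2h-1)=(i-1)(i'-1)+(i-1)j'+(i'-1)j-1\geq0.
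\]

\noindent{\bf Case 5: the pair is even and $i,i'\geq2$.} Put $u=i-2$, $u'=i'-2$ and $\Delta=uu'+uj'+u'j$. Then
\[
T-(2h-1)=\Delta+\kappa(r,j)-3.
\]
The numbers $u+j$ and $u'+j'$ are even, and they are positive because $k,k'\geq5$. If $jj'=0$, then $\Delta=(u+j)(u'+j')\geq4$. If $jj'\neq0$ and $(u,u')\neq(0,0)$, then $\Delta\geq2$ and $\kappa(r,j)\geq1$. If $u=u'=0$, then $\kappa(r,j)\geq\max\{j,j'\}\geq4$ unless $j=j'=2$. In this last case $(n,k)=(12,6)$ and $T=14$.\medskip

\noindent{\bf Case 6: the pair is even and $\min\{i,i'\}=1$.} Suppose first that $i=1$. Then $j\geq3$ is odd, and
\[
T-(2h-1)=(i'-2)(j-1)+(\kappa(r,j)-j')-3.
\]
By \eqref{easy} this is non-negative unless $i'=2$ or $i'=j=3$. We claim that $\kappa(r,j)\geq r-1$ in both of these situations.

If $i'=j=3$, then $r=h-4$; we use $\kappa(4,3)=3$ for $h=8$ and the Observation for $h\geq16$. If $i'=2$, then $r=h-3$ and $j'=k'-4$ is even and positive. We use \eqref{small} for $j'=2$, and the Observation for $j'\geq4$, which forces $h\geq16$.

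It follows that $T-(2h-1)\geq(i'-1)(j-1)-3$. This is non-negative unless $i'=2$ and $j=3$, that is, unless $k=5$ and $n=h+3$. In that case $T\geq2h-2\geq h+14\geq B$ for $h\geq16$. For $h=8$ we have $(n,k)=(11,5)$ and $T=10+\kappa(5,3)=14$.

This argument used only $k,k'\geq5$, so it also applies when $i'=1$, with primed and unprimed letters exchanged. The last possibility would then have $k'=5$ and $n=h+3\geq11$, which contradicts $k\leq k'$.
\end{proof}

\begin{rem}
The failure of \eqref{conj} for the two families can be seen directly. Let $n=h+2$. The Schubert class $u=x_0x_2x_3\cdots x_{k-1}x_h$ lies in $H^{h-1}(G_{n,k})$, and it is killed by the derivation $e^h$. The last non-zero class among $u,w_1u,\dots,w_1^{h-1}u$ therefore lies in $K_{n,k}$ and has degree at most $2h-2$. For $\wt G_{18,8}$ this gives $\crk(\wt\gamma_{18,8})\leq29$, whereas \eqref{conj} predicts $30$.
\end{rem}

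\begin{cor}\label{ucrk}
If $k\geq5$ and $n\geq2k$, then $\ucrk(\wt G_{n,k})=\crk(\wt\gamma_{n,k})$.
\end{cor}

\begin{proof}
Using Wu's formula, Basu and Chakraborty \cite[\S3.2]{BC20} showed that the two ranks agree whenever $\crk(\wt\gamma_{n,k})+1$ is not a power of $2$. By Theorem \ref{crk} this number lies strictly between $h$ and $2h$.
\end{proof}

\end{document}
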